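\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\wS}{\widehat{\Sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
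\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Small and crepant resolutions of toric degenerations of flag varieties]{Small and crepant resolutions of toric degenerations\\ of flag varieties in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group of arbitrary type. We prove that the flag variety $G/B$ degenerates to a Gorenstein toric Fano variety which has a projective crepant toric resolution. For all classical groups, including the orthogonal ones, the resolution is small. This extends to every Lie type the transition between the full flag variety of type $A$ and a smooth toric variety found by Batyrev, Ciocan-Fontanine, Kim and van Straten. The degenerations come from Nakashima--Zelevinsky polytopes, and the resolving fan records how a generic morphism between two representations of a Dynkin quiver factors into elementary steps.
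\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold which degenerates to a toric Fano variety $X_0$. The degeneration is most useful when $X_0$ has a crepant toric resolution $\widehat X$. In that case we have a transition
\begin{equation}\label{eq_transition}
X \rightsquigarrow X_0 \longleftarrow \widehat X
\end{equation}
between $X$ and a smooth toric variety, and it carries along the anticanonical Calabi--Yau hypersurfaces. If the resolution is \emph{small}, that is, if it contracts no divisor, then \eqref{eq_transition} is a generalized conifold transition. This is the setting in which Nishinou--Nohara--Ueda \cite{NNU10,NNU12} compute disk potentials of Lagrangian torus fibers of $X$.

The basic example is due to Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKV}. They found a small resolution of the Gelfand--Cetlin degeneration of a flag variety of type $A$ and built their mirror construction on it. In type $C$ the symplectic Gelfand--Cetlin polytope \cite{Ok,Li} works equally well, since its inequalities are totally unimodular.

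A flag variety of any type has many toric degenerations, for instance those given by string polytopes \cite{Li,Cal}, but their singularities are hard to control. Cho--Kim--Lee--Park \cite{CKLP} asked when the toric variety of a string polytope has a small toric resolution, and they constructed one for the words of type $A$ with small indices. They also observed that a small resolution forces the polytope to be integral. Integrality can fail in type $A$ \cite{St19}, and it fails for the standard string polytopes of the orthogonal groups at spin weights \cite{St20}. This leaves the underlying existence problem.

\begin{question}\label{Q_main}
Does every flag variety $G/B$ have a transition \eqref{eq_transition}? When can the resolution be chosen small?
\end{question}

We answer the first part for all groups and the second part for all classical groups.

\begin{theorem}[Theorem~\ref{thm_main}]\label{thm_intro}
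Let $G$ be a simply connected complex semisimple group and $\lambda$ a regular dominant integral weight. There is a lattice polytope $\Delta(\lambda)$ such that $(G/B,\cL_\lambda)$ degenerates to the polarized toric variety $X_{\Delta(\lambda)}$ and the following hold.
\begin{enumerate}
\item The variety $X_{\Delta(\lambda)}$ is Gorenstein Fano and does not depend on $\lambda$.
\item It has a projective crepant toric resolution.
\item If every simple factor of $G$ has type $A$, $B$, $C$ or $D$, then this resolution is small.
\end{enumerate}
\end{theorem}

To our knowledge, such resolutions were not known in types $B_n$ $(n\geq 3)$, $D_n$ $(n\geq4)$, $E$, $F$ and $G$. The theorem has the following consequence.

\begin{corollary}[Corollary~\ref{cor_CY}]
In every Lie type, the anticanonical hypersurfaces of $G/B$ are connected, by a degeneration followed by a crepant resolution, to smooth anticanonical hypersurfaces of a smooth projective toric variety.
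\end{corollary}

Outside type $C$, our polytopes are Nakashima--Zelevinsky polytopes \cite{NZ,Na99,FN} of words adapted to a Dynkin quiver. In type $B$ we first degenerate $G/B$ to a Schubert variety of type $D$. A lattice point of the normal fan is a difference $[X]-[Y]$ of two representations of the quiver. We factor a generic morphism $X\to Y$ into surjections and injections whose kernels and cokernels are as small as possible. This writes $[X]-[Y]$ as a sum of vectors of anticanonical height one. The main point is that genericity is detected by a \emph{homogeneous quadratic} dimension count. The factorization therefore commutes with passing from $(X,Y)$ to $(X^d,Y^d)$, and this is the source of smoothness. In the exceptional types one further step is needed, in which we refine a complex of lecture hall simplices with entries at most $3$.

Several ingredients have precedents. Fujita \cite{Fu} proved integrality and Minkowski additivity of Nakashima--Zelevinsky polytopes for particular words in the classical types and in type $G_2$. Auslander--Reiten theory was applied to crystals and string cones of adapted words by Reineke \cite{Re} and Zelikson \cite{Ze}, and Proposition~\ref{prop_crystal} is a variant of Nakajima's realization of crystals through graded quiver varieties \cite{Nkj}. Morphisms between powers of representations were studied by Kerkmann--Reineke \cite{KR}, and Proposition~\ref{prop_support} is related to Fei's asymptotic formula for tropical $F$-polynomials \cite{Fei}. Unimodular triangulations of lecture hall simplices are the subject of a conjecture of Hibi--Olsen--Tsuchiya \cite{HOT}; see \cite{BS,CJP} for other known cases.

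We do not classify the string polytopes with small resolutions. We also do not know whether (3) can be achieved for the exceptional groups by another degeneration, or whether (2) extends to all partial flag varieties.

The paper is arranged as follows. Section~\ref{sec_toric} gives a criterion for constructing smooth fans. Section~\ref{sec_NZ} describes the polytopes in terms of quiver representations. Section~\ref{sec_generic} studies generic morphisms, and Section~\ref{sec_comb} triangulates the polytopes spanned by elementary morphisms. In Section~\ref{sec_main} we construct the resolution and state the main theorem with its corollaries. Its proof is completed in Section~\ref{sec_proof}. Appendix~\ref{app_LH} contains the refinement used in the exceptional types.

\section{Triangulations and resolutions of singular toric varieties}\label{sec_toric}

We say that a polarized variety $(X,\cL)$ \emph{degenerates} to $(X_0,\cL_0)$ if, for some $m\geq1$, there is a flat polarized family over a smooth pointed curve with special fiber $(X_0,\cL_0^m)$ and all other fibers isomorphic to $(X,\cL^m)$. For $m$ large and divisible, this says that the Hilbert point of $X_0$ lies in the closure of the projective linear orbit of the Hilbert point of $X$. Hence the relation is transitive.

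Let $\sN$ be a lattice with dual $\sM$. The normal fan $\Sigma$ of a full-dimensional polytope $\Delta\subset\sM_\R$ consists of the domains of linearity of the convex function $\theta\mapsto\max_{a\in\Delta}(-a(\theta))$ on $\sN_\R$. We recall the following from \cite{CLS}. The variety $X_\Sigma$ is Gorenstein Fano if there is a strictly convex integral piecewise linear function $\varphi$ on $\Sigma$ which equals $1$ on all ray generators. A smooth refinement $\wS$ of $\Sigma$ then gives a \emph{crepant} resolution if $\varphi=1$ on the ray generators of $\wS$. It gives a \emph{small} resolution if $\wS$ and $\Sigma$ have the same rays.

Let $A$ be a finite family of vectors in $\sN$. An \emph{expression} of $\theta\in\sN_\R$ is a vector $m\in\R_{\geq0}^A$ with $\sum_v m_vv=\theta$. Fix rational linear forms $\gamma_1,\dots,\gamma_p$ on $\R^A$ with $\gamma_1(m)=\sum_vm_v$. An expression of $\theta$ is \emph{minimal} if it minimizes $(\gamma_1,\dots,\gamma_p)$ lexicographically.

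\begin{lemma}\label{lem_fan}
Suppose that every $\theta\in\sN$ has exactly one minimal expression, and that this expression is integral. Then the supports of the minimal expressions span the cones of a complete smooth polytopal fan. On each cone the minimal expression depends linearly on $\theta$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ the form $\gamma_1+\varepsilon\gamma_2+\dots+\varepsilon^{p-1}\gamma_p$ has positive coefficients. It has the lexicographic sign on each of the finitely many circuits of $A$, so it has the same minimizers. Its coefficients are the heights of a regular subdivision of $A$, and an expression is minimal exactly when it is supported on a cell \cite{DRS}. By uniqueness every cell is linearly independent. By integrality it is part of a basis of $\sN$.
\end{proof}

\section{A quiver description of Nakashima--Zelevinsky polytopes}\label{sec_NZ}

Until Theorem~\ref{thm_main}, the group $G$ is simple and not of type $C$. We regard $B_2$ as $C_2$. We attach to $G$ a Dynkin quiver $Q$ and an automorphism $\omega$ of $Q$ as follows.

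\begin{center}
\begin{tabular}{cccl}
\toprule
$G$ & $Q$ & order of $\omega$ & orientation\\
\midrule
$A_n$ & $A_n$ & $1$ & arbitrary\\
$D_n$, $E_n$ & $D_n$, $E_n$ & $1$ & away from one leaf\\
$F_4$ & $E_6$ & $2$ & away from the leaf fixed by $\omega$\\
$G_2$ & $D_4$ & $3$ & away from the central vertex\\
$B_n$ & $D_{n+1}$ & $1$ & $(n+1)\to(n-1)\to n$ and $(n-1)\to(n-2)\to\dots\to1$\\
\bottomrule
\end{tabular}
\end{center}

Let $I$ be the set of $\omega$-orbits of vertices, and put $r=|I|$. For $i\neq j$ in $I$, let $-C_{ij}$ be the number of vertices in $i$ adjacent to a given vertex in $j$. Let $G'$ be the simply connected group with Cartan matrix $C_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. Then $G'=G$, except that $G'=\Spin_{2n+2}$ in type $B_n$.

We call a weight $\lambda=\sum\lambda_i\varpi_i$ of $G'$ \emph{admissible} if all $\lambda_i$ are positive, except that we require $\lambda_{n+1}=0$ in type $B_n$. Admissible weights are thus identified with the regular dominant weights of $G$.

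A \emph{module} is a finite-dimensional complex representation of $Q$, and we write $\hom=\dim\Hom$. A module $X$ is \emph{invariant} if it is isomorphic to its twist by $\omega$. For $i\in I$, let $S_i$ and $P_i$ be the direct sums of the simple modules and of the indecomposable projective modules at the vertices in $i$.

\begin{definition}
Outside type $B$, let $\cD$ be the category of all modules. In type $B_n$, let $\cD$ consist of the modules for which the composite map from the vertex $n+1$ to the vertex $n$ is injective.
\end{definition}

The category $\cD$ is closed under submodules and extensions. In type $B_n$, the indecomposables outside $\cD$ are those of dimension $1$ at the vertex $n+1$ and $0$ at the vertex $n$. These are the injective modules $I_1,\dots,I_{n-1},I_{n+1}$, and they have no nonzero morphism to an object of $\cD$.

We use the standard structure of the Auslander--Reiten quiver; see \cite{ARS,Be}. Let $X_1,\dots,X_N$ be the direct sums of the $\omega$-orbits of indecomposable modules. Order them so that $\Hom(X_k,X_l)=0$ for $k>l$ and so that those in $\cD$ are $X_1,\dots,X_L$. An indecomposable has only scalar endomorphisms, and there are no nonzero morphisms between distinct members of one orbit.

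Each $X_k$ has the form $\tau^{-t}P_{i_k}$, and $(i_1,\dots,i_N)$ is a reduced word of the longest element $w_0$ for $G'$. If $k<k'$ are consecutive positions of the letter $i$, then there is a direct sum of almost split sequences
\begin{equation}\label{eq_AR}
0\to X_k\to E\to X_{k'}\to0,\qquad E=\bigoplus_{k<l<k'}X_l^{-C_{ii_l}}.
\end{equation}
At the first position $k$ of $i$, the module $X_k$ is projective and $\rad X_k$ is the analogous sum over $l<k$. At the last position, $X_k$ is injective and $X_k/\soc X_k$ is the analogous sum over $l>k$.

Put $w=s_{i_L}\cdots s_{i_1}$. Outside type $B$ we have $w=w_0$. In type $B_n$, the positive roots which $w$ keeps positive are the dimension vectors of $I_1,\dots,I_{n-1},I_{n+1}$. Therefore
\begin{equation}\label{eq_w}
w=w_0s_1s_2\cdots s_{n-1}s_{n+1}.
\end{equation}

We recall the polyhedral realization of crystals \cite{NZ,Na99}. Extend $(i_1,\dots,i_N)$ to an infinite sequence containing each letter infinitely often. For a dominant weight $\lambda$ of $G'$ and a finitely supported integer sequence $a$, put
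\[
\sigma_k=a_k+\sum_{l>k}C_{i_ki_l}a_l,\qquad
\sigma_0^{(i)}=-\lambda_i+\sum_lC_{ii_l}a_l,\qquad
\sigma^{(i)}=\max_{i_k=i}\sigma_k.
\]
If $\sigma^{(i)}>\sigma_0^{(i)}$, then $\tilde f_i$ adds $1$ to $a_k$ at the first position where the maximum is attained. If $\sigma^{(i)}>0$ and $\sigma^{(i)}\geq\sigma_0^{(i)}$, then $\tilde e_i$ subtracts $1$ at the last such position. In the other cases the operators give zero. The connected component $\widetilde\cB(\lambda)$ of the zero sequence is the crystal of highest weight $\lambda$. The Demazure crystal of $w$ is
\[
\cB(\lambda)=\{a\in\widetilde\cB(\lambda)\mid a_k=0\text{ for }k>L\}\subset\Z^L
\]
by \cite{Na02}. Let $X(w)$ be the Schubert variety of $w$ in the full flag variety of $G'$.

\begin{theorem}[Fujita--Naito \cite{FN}, see also \cite{FO}; Anderson \cite{An}]\label{thm_FN}
The graded ring $R=\bigoplus_{m\geq0}H^0(X(w),\cL_{m\lambda})$ has a valuation with value semigroup $\Gamma=\{(m,a)\mid a\in\cB(m\lambda)\}$. If $\Gamma$ is finitely generated, then $\Proj R$ degenerates to $\Proj\C[\Gamma]$.
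\end{theorem}

\begin{definition}
Let $\sN$ be the free abelian group on $[X_1],\dots,[X_L]$, so that $\sM=\Z^L$. We put $\Delta(\lambda)=\conv\cB(\lambda)\subset\sM_\R$.
\end{definition}

Every invariant $X\in\cD$ has a class $[X]\in\sN$, additive in direct sums, and every element of $\sN$ has the form $[X]-[Y]$.

Choose integers $\tilde\lambda_j\geq0$ at the vertices of $Q$ with $\sum_{j\in i}\tilde\lambda_j=\lambda_i$. Let $F(X)$ be the direct sum, over all vertices $j$, of $\tilde\lambda_j$ copies of the space of $X$ at $j$. Then $F$ is an exact functor with $\dim F(S_i)=\lambda_i$. A \emph{subfunctor} $U\subset F$ is a choice of subspaces $U(X)\subset F(X)$ preserved by all morphisms. It is determined by its values on indecomposables. Put $a_U(X)=\dim F(X)/U(X)$.

\begin{proposition}\label{prop_crystal}
The set $\widetilde\cB(\lambda)$ consists of the sequences $(a_U(X_1),\dots,a_U(X_N),0,\dots)$ for the subfunctors $U\subset F$.
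\end{proposition}

\begin{proof}
Write $a=a_U$ and $u=\dim U$. By \eqref{eq_AR} and the exactness of $F$,
\begin{align*}
\sigma_k-\sigma_{k'}&=a(X_k)+a(X_{k'})-a(E)=u(E)-u(X_k)-u(X_{k'}),\\
\sigma_0^{(i)}-\sigma_k&=u(\rad X_k)-u(X_k)\leq0&&\text{at the first position of $i$},\\
\sigma_k&=a(X_k)-a(X_k/\soc X_k)\geq0&&\text{at the last position $k\leq N$ of $i$}.
\end{align*}
The last line shows that the operators act at positions at most $N$.

Suppose that $\tilde f_i$ acts at $k'$. If $X_{k'}$ is not projective, then $\sigma_k<\sigma_{k'}$. The image of $U(E)\to U(X_{k'})$ thus has dimension at most $u(E)-u(X_k)<u(X_{k'})$. If $X_{k'}$ is projective, then similarly $U(\rad X_{k'})\neq U(X_{k'})$. In both cases $X_{k'}$ has an indecomposable summand $W$ such that some hyperplane of $U(W)$ contains the images of $U(W')$ for all other indecomposables $W'$. Replacing $U(W)$ by this hyperplane gives a subfunctor with sequence $\tilde f_ia$.

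Dually, suppose that $\tilde e_i$ acts at $k$. Then $(F/U)(X_k)$ does not inject into $(F/U)(E)$, or into $(F/U)(X_k/\soc X_k)$ when $X_k$ is injective. So we can enlarge $U$ by one dimension at a summand of $X_k$, and this realizes $\tilde e_ia$.

Our set is therefore stable under all the operators, and it contains $0$. If $a\neq0$, let $k$ be its last nonzero position and $i=i_k$. Then $\sigma^{(i)}\geq a_k>0$, and $\sigma^{(i)}\geq\sigma_0^{(i)}$ by the second line above. Thus $\tilde e_i$ acts on $a$. By induction on $\sum_ka_k$, every element is connected to $0$.
\end{proof}

The next lemma is a form of Kashiwara's similarity of crystals \cite{Ka}.

\begin{lemma}\label{lem_saturated}
If $a\in\Z^N$ and $da\in\widetilde\cB(d\lambda)$ for some $d\geq1$, then $a\in\widetilde\cB(\lambda)$.
\end{lemma}

\begin{proof}
We have $a\geq0$, and we use induction on $\sum_ka_k$. If $a\neq0$, then some $\tilde e_i$ acts on $da$, say at $k$. It then acts on $a$ at $k$ as well. Subtracting $t$ from the $k$th entry of $da$ lowers $\sigma_k$ by $t$. It lowers $\sigma_0^{(i)}$ and the earlier $\sigma_l$ with $i_l=i$ by $2t$. The later ones do not change, and they were at most $\sigma_k-d$. Hence $\tilde e_i^d(da)=d\,\tilde e_ia$. By induction $\tilde e_ia\in\widetilde\cB(\lambda)$, and $a=\tilde f_i\tilde e_ia$.
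\end{proof}

\section{Factorizations of generic morphisms}\label{sec_generic}

We define modules $T_1,\dots,T_{2r}$. Let $T_{r+1},\dots,T_{2r}$ be the modules $S_i$, listed so that $S_j$ precedes $S_i$ whenever there is an arrow from $i$ to $j$. Outside type $B$, put $T_s=T_{r+s}$ for $s\leq r$. In type $B_n$, put
\[
(T_1,\dots,T_r)=(S_1,\dots,S_{n-2},\,I_n,\,S_n,\,S_{n-1}),
\]
where $I_n$ is the indecomposable injective supported on $(n+1)\to(n-1)\to n$. We write $\add T$ for the direct sums of summands of $T$.

Every module has a unique filtration whose successive quotients lie in $\add T_{r+1},\dots,\add T_{2r}$; it is given by supports. Likewise, every $K\in\cD$ has a unique filtration with successive quotients in $\add T_1,\dots,\add T_r$. In type $B_n$, we first take the parts of $K$ supported on $\{1,\dots,j\}$ for $j\leq n-2$. In the quotient, the space at $n+1$ generates a direct sum of copies of $I_n$, by the definition of $\cD$. What remains is supported on $(n-1)\to n$.

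\begin{definition}
A morphism in $\cD$ is \emph{pure of type $s$} if either $s\leq r$ and it is surjective with kernel in $\add T_s$, or $s>r$ and it is injective with cokernel in $\add T_s$. If its source and target are invariant, then this kernel or cokernel is $T_s^c$ for some $c\geq0$, called the \emph{multiplicity}. Such a morphism of multiplicity one is \emph{elementary}.
\end{definition}

In each of the two filtrations above, the quotients are determined by the dimension vector. Hence, if one morphism $Z\to Z'$ is pure of type $s\leq r$, then so is every surjection $Z\to Z'$. The same holds for injections when $s>r$. In particular, purity of type $s$ is an open condition and is preserved by composition.

Filtering the kernel and the cokernel of a morphism $f\colon X\to Y$ in $\cD$ gives a factorization
\begin{equation}\label{eq_chain}
X=Z_0(f)\to Z_1(f)\to\dots\to Z_{2r}(f)=Y
\end{equation}
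whose $s$th map is pure of type $s$. Its terms lie in $\cD$, because $\cD$ is closed under submodules and extensions. Since the filtrations are unique, such a factorization is unique up to unique isomorphism. We call it the \emph{chain} of $f$. It commutes with direct sums.

Put $|Z|=\sum_W\hom(W,Z)$, where $W$ runs over all indecomposables. This defines a linear form $|\cdot|$ on $\sN$. A family of modules over an irreducible variety has only finitely many isomorphism types, so one type $Z$ is generic. Every member $Z'$ of the family satisfies
\begin{equation}\label{eq_semicont}
|Z'|\geq|Z|,\quad\text{with equality only if }Z'\cong Z.
\end{equation}
Indeed, each function $\hom(W,-)$ is upper semicontinuous, and together these functions determine a module.

Let $X,Y\in\cD$ be invariant. We apply this to two families.
\begin{itemize}
\item Over the open subset of $\Hom(X,Y)$ where the rank at every vertex is maximal, the modules $Z_s(f)$ form families. Their generic types make up the \emph{generic chain} of $(X,Y)$.
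\item Suppose that there is a pure morphism $X\to Y$ of type $s$ and multiplicity $c$, and let $0\leq t\leq c$. Consider the pairs of such a morphism and a submodule $T_s^t$ of its kernel or cokernel $T_s^c$. They form an irreducible variety of dimension $\hom(X,Y)+e\,t(c-t)$, where $e$ is the number of indecomposable summands of $T_s$. Each pair gives a factorization $X\to Z\to Y$ into two pure maps. We call the generic type of $Z$ the \emph{generic $t$th term} of $(X,Y)$.
\end{itemize}
Twisting by $\omega$ preserves these families, so all the generic types are invariant.

\begin{proposition}\label{prop_homogeneous}
Let $d\geq1$.
\begin{enumerate}
\item If $(Z_s)$ is the generic chain of $(X,Y)$, then $(Z_s^d)$ is the generic chain of $(X^d,Y^d)$.
\item If $Z$ is the generic $t$th term of $(X,Y)$, then $Z^d$ is the generic $(dt)$th term of $(X^d,Y^d)$.
\end{enumerate}
\end{proposition}

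\begin{proof}
Let $(Z_s)$ be the chain of any morphism $X\to Y$. The tuples of pure maps $Z_{s-1}\to Z_s$ of type $s$ form a nonempty open subset of $\prod_s\Hom(Z_{s-1},Z_s)$. Composition maps this subset onto the set of morphisms whose chain has the terms $Z_s$. By the uniqueness of \eqref{eq_chain}, the fibers are free orbits of $\prod_{0<s<2r}\Aut(Z_s)$. Therefore $(Z_s)$ is generic if and only if
\[
\sum_{s=1}^{2r}\hom(Z_{s-1},Z_s)-\sum_{s=1}^{2r-1}\hom(Z_s,Z_s)=\hom(X,Y).
\]
Replacing every module by its $d$th power multiplies both sides by $d^2$. This proves (1).

In the same way, a middle term $Z$ in the second family is generic if and only if
\[
\hom(X,Z)+\hom(Z,Y)-\hom(Z,Z)=\hom(X,Y)+e\,t(c-t).
\]
Both sides are again multiplied by $d^2$, which proves (2).
\end{proof}

For a morphism $f$ whose cokernel has $\omega$-invariant dimension vector, write this vector as $\sum_i\mu_i(f)\,\underline{\dim}\,S_i$. We shall use the following theorem on noncommutative rank \cite{FR,IQS}. If $\cS\subset\Hom_\C(V,V')$ is a linear subspace and $\rk$ denotes the maximal rank of an element, then
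\begin{equation}\label{eq_ncrank}
\max_{d\geq1}\frac{\rk(\cS\otimes M_d(\C))}{d}=\min_{V_0\subset V}\bigl(\dim V/V_0+\dim\cS V_0\bigr).
\end{equation}

\begin{proposition}\label{prop_support}
Let $X,Y\in\cD$ be invariant, $\theta=[X]-[Y]$, and let $f\colon X\to Y$ be generic. For every dominant weight $\lambda$ of $G'$,
\[
\max_{a\in\Delta(\lambda)}(-a(\theta))=\sum_i\lambda_i\mu_i(f).
\]
In particular, $\mu_i(\theta):=\mu_i(f)$ depends only on $\theta$ and extends to a convex piecewise linear function on $\sN_\R$.
\end{proposition}

\begin{proof}
The right side is $\dim F(\coker f)$. For any subfunctor $U$, the cokernel of $(F/U)(f)$ is a quotient of $F(\coker f)$. Thus $a_U(Y)-a_U(X)\leq\dim F(\coker f)$, and Proposition~\ref{prop_crystal} gives one inequality.

For the other, apply \eqref{eq_ncrank} to $\cS=\{F(g)\mid g\in\Hom(X,Y)\}$. We have $\Hom(X^d,Y^d)=\Hom(X,Y)\otimes M_d(\C)$, so the left side of \eqref{eq_ncrank} equals $\rk F(f)$ by Proposition~\ref{prop_homogeneous}(1). Let $V_0\subset F(X)$ attain the minimum. Let $U$ be the subfunctor generated by $V_0$ and by the spaces $F(W)$ for the indecomposables $W\notin\cD$. Then $a_U\in\cB(\lambda)$, $U(X)\supset V_0$ and $U(Y)=\cS V_0$. Hence
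\[
a_U(Y)-a_U(X)\geq\dim F(Y)-\dim\cS V_0-\dim F(X)/V_0=\dim F(\coker f).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_degeneration}
For every dominant $\lambda$, the variety $\Proj R$ of Theorem~\ref{thm_FN} degenerates to $X_{\Delta(\lambda)}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop_support} we have $\Delta(m\lambda)=m\Delta(\lambda)$. Let $a$ be a lattice point of this polytope. For some $d$, the point $da$ is a sum of $d$ elements of $\cB(m\lambda)$, so it lies in $\cB(dm\lambda)$. Lemma~\ref{lem_saturated} gives $a\in\cB(m\lambda)$. Thus $\Gamma$ is the semigroup of all lattice points in the cone over $\Delta(\lambda)$.
\end{proof}

\section{Combinatorics of the polytopes of elementary morphisms}\label{sec_comb}

\begin{definition}
For $1\leq s\leq2r$, let $A_s\subset\sN$ be the set of vectors $[X]-[Y]$ for the elementary morphisms $X\to Y$ of type $s$. Put $\Pi_s=\conv A_s$.
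\end{definition}

\begin{lemma}\label{lem_bound}
For each $s$ there are lattice coordinates on $\sN$ in which $A_s\subset\{0,1,2,3\}^L$. In types $A$, $B$ and $D$ we can arrange that $A_s\subset\{0,1\}^L$.
\end{lemma}

\begin{proof}
Choose an indecomposable summand $W_k$ of $X_k$ for each $k\leq L$. By unitriangularity, the forms $\hom(-,W_k)$ are lattice coordinates on $\sN$, and so are the forms $-\hom(W_k,-)$. If $X\to Y$ is elementary of type $s$, then
\begin{align*}
0\leq\hom(X,W)-\hom(Y,W)&\leq\hom(T_s,W)\qquad(s\leq r),\\
0\leq\hom(W,Y)-\hom(W,X)&\leq\hom(W,T_s)\qquad(s>r).
\end{align*}
It remains to bound the right sides for an indecomposable $W$, with dimension vector $(\beta_j)$.

Let $S$ be the simple module at a vertex $j$. Both $\hom(S,W)$ and $\hom(W,S)$ are at most $\beta_j$. We claim that both are at most $\lceil\beta_j/2\rceil$ if $j$ has an incoming and an outgoing arrow. Since $W$ has an open orbit, each of its structure maps has maximal rank. For a neighbor $l$ of $j$, the inequality $\langle\beta,\alpha_l^\vee\rangle\geq-1$ gives $\beta_l\geq\lfloor\beta_j/2\rfloor$. So the kernel of an outgoing map and the cokernel of an incoming map have dimension at most $\lceil\beta_j/2\rceil$. This proves the claim.

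For $Q$ of type $A$, all $\beta_j$ are at most $1$. For $Q$ of type $D$ they are at most $1$ at the leaves and at most $2$ elsewhere. For $Q$ of type $E$ they are at most $3$ at the leaves and at most $6$ elsewhere. For the extra module in type $B_n$ we have $\hom(I_n,W)\leq\beta_{n+1}\leq1$. Given our orientations, this settles all cases with $\omega=1$.

For $F_4$, the two fixed vertices have $\beta_j\leq3$, and each of the other four vertices contributes at most $1$. For $G_2$, the central vertex has $\beta_j\leq2$, and each of the three leaves contributes at most $1$.
\end{proof}

We shall use the following device twice.

\begin{remark}[Padding]\label{rmk_padding}
Let $\theta\in\sN$ and $d\geq1$. Suppose that $d\theta$ is written in finitely many ways as a sum of elements of $\bigcup_sA_s$. Each way gives a direct sum $X'\to Y'$ of elementary morphisms. Write $\theta=[X^\circ]-[Y^\circ]$ with no common summand. Then $X'\cong(X^\circ)^d\oplus H$ and $Y'\cong(Y^\circ)^d\oplus H$ for some invariant $H\in\cD$. After adding identity morphisms, all these direct sums become morphisms $X^d\to Y^d$ for one invariant pair $(X,Y)$ with $[X]-[Y]=\theta$.
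\end{remark}

Let $X\to Y$ be a pure morphism of type $s$ and multiplicity $c$ between invariant modules. Take a generic such morphism and a generic full flag $T_s\subset T_s^2\subset\dots\subset T_s^c$. This gives a factorization $X=Z^{(0)}\to\dots\to Z^{(c)}=Y$ through the generic terms. These terms are invariant, so each step is elementary. In particular,
\begin{equation}\label{eq_pure}
[X]-[Y]\in c\Pi_s.
\end{equation}

\begin{proposition}\label{prop_flag}
Let $c\geq1$ be an integer and $\theta\in c\Pi_s\cap\sN$. There are $v_1,\dots,v_c\in A_s$ with sum $\theta$ such that, for each $t$, the partial sum $v_1+\dots+v_t$ is the unique point of the polytope
\[
\Pi(\theta,c,t)=t\Pi_s\cap\bigl(\theta-(c-t)\Pi_s\bigr)
\]
at which $|\cdot|$ is maximal.
\end{proposition}

\begin{proof}
Choose $d$ so that, for all $t\in\{0,\dots,c\}$ and all vertices $q$ of $\Pi(\theta,c,t)$, the vectors $dq$ and $d(\theta-q)$ are sums of $dt$ and $d(c-t)$ elements of $A_s$. Padding gives a pair $(X,Y)$ and, for each such $t$ and $q$, pure maps
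\[
X^d\to Z(q)\to Y^d\qquad\text{with}\qquad[X^d]-[Z(q)]=dq
\]
of multiplicities $dt$ and $d(c-t)$. In particular, a generic morphism $X^d\to Y^d$ is pure of type $s$. By Proposition~\ref{prop_homogeneous}(1), a generic morphism $X\to Y$ is pure of type $s$ and multiplicity $c$.

Let $Z^{(t)}$ be the generic $t$th term, and put $v_t=[Z^{(t-1)}]-[Z^{(t)}]$. Then $v_1+\dots+v_t\in\Pi(\theta,c,t)$. Proposition~\ref{prop_homogeneous}(2) and \eqref{eq_semicont} give $|Z(q)|\geq d|Z^{(t)}|$. That is, $|q|\leq|v_1+\dots+v_t|$, with equality only if $q=v_1+\dots+v_t$.
\end{proof}

The case $c=1$ shows that $A_s=\Pi_s\cap\sN$. For a lattice simplex $\Phi\subset\sN_\R$, we place $\Phi$ at height one in $\sN_\R\oplus\R$, and we let $\Lambda(\Phi)$ be the lattice of all points of $\sN\oplus\Z$ in its linear span.

\begin{definition}\label{def_LH}
A lattice simplex $\Phi$ with ordered vertices $z_0,\dots,z_p$ is a \emph{lecture hall simplex} if $\Lambda(\Phi)$ is generated by the vertices and the vectors $(z_{j-1}-z_j)/b_j$, where $b_j$ is the lattice length of $z_{j-1}-z_j$. We call $b_1,\dots,b_p$ its \emph{entries}.
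\end{definition}

\begin{proposition}\label{prop_LH}
Fix a total order on $A_s$ along which $|\cdot|$ weakly decreases. The heights $-|v|^2$, $v\in A_s$, induce a regular triangulation of $\Pi_s$ into lecture hall simplices for this order.
\end{proposition}

\begin{proof}
Let $\theta\in c\Pi_s\cap\sN$ with $c$ a positive integer. Among all ways of writing $\theta=\sum m_vv$ with $m_v\geq0$ and $\sum m_v=c$, consider a rational one which maximizes $\sum m_v|v|^2$. Choose $d$ with $dm$ integral. List the terms of $d\theta$ in order, with multiplicity, as $u_1,\dots,u_{dc}$. Let $v_1,\dots,v_{dc}$ be the sequence given by Proposition~\ref{prop_flag} for $(d\theta,dc)$.

Put $x_t=|u_t|$, $y_t=|v_t|$ and $D_t=\sum_{j\leq t}(y_j-x_j)$. Then $D_t\geq0$ and $D_{dc}=0$. Summation by parts gives
\[
\sum_ty_t^2-\sum_tx_t^2=\sum_t(y_t-x_t)^2+2\sum_{t<dc}(x_t-x_{t+1})D_t\geq\sum_t(y_t-x_t)^2.
\]
By maximality, $x_t=y_t$ for all $t$. The uniqueness in Proposition~\ref{prop_flag} then gives $u_t=v_t$ for all $t$. Two rational maximizers have a common denominator $d$, so they coincide. Hence the maximizer is unique, and the subdivision is a triangulation.

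Moreover, $\Pi(d\theta,dc,dt)=d\,\Pi(\theta,c,t)$. Proposition~\ref{prop_flag} for $(\theta,c)$ therefore shows that
\begin{equation}\label{eq_initial}
\tfrac1d(u_1+\dots+u_{dt})\in\sN\qquad\text{for every integer }t\in[0,c].
\end{equation}

Let $\Phi$ be a simplex of the triangulation, with ordered vertices $z_0,\dots,z_p$. Let $(\theta,c)=\sum m_j(z_j,1)$ lie in $\Lambda(\Phi)$. After adding integer multiples of the vertices, we may assume that all $m_j\geq1$. Put $t_j=m_0+\dots+m_{j-1}$. Each interval $[t_j,t_{j+1}]$ contains an integer $t$, and for this $t$ the point \eqref{eq_initial} is
\[
tz_j+\sum_{l=1}^jt_l(z_{l-1}-z_l).
\]
Induction on $j$ gives $t_j(z_{j-1}-z_j)\in\sN$, that is, $b_jt_j\in\Z$. Since $\theta=cz_p+\sum_{j=1}^pt_j(z_{j-1}-z_j)$, the simplex $\Phi$ is a lecture hall simplex.
\end{proof}

\begin{corollary}\label{cor_unimodular}
Every $\Pi_s$ has a regular unimodular triangulation.
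\end{corollary}

\begin{proof}
In types $A$, $B$ and $D$, all entries in Proposition~\ref{prop_LH} equal $1$ by Lemma~\ref{lem_bound}, so that triangulation is unimodular. In the other types the entries are at most $3$, and we apply Proposition~\ref{prop_refine}.
\end{proof}

\section{Small and crepant toric resolutions}\label{sec_main}

Let $A$ be the disjoint union of $A_1,\dots,A_{2r}$. Choose rational heights $h(v)$ on each $A_s$ which induce a unimodular triangulation of $\Pi_s$. For $m\in\R^A$ put
\[
c_s=\sum_{v\in A_s}m_v,\qquad\theta_s=\sum_{v\in A_s}m_vv,
\]
and define four linear forms by
\[
\gamma_1=\sum_{s=1}^{2r}c_s,\qquad
\gamma_2=\sum_{s>r}c_s,\qquad
\gamma_3=-\sum_{s=1}^{2r}|\theta_1+\dots+\theta_s|,\qquad
\gamma_4=\sum_{v\in A}m_vh(v).
\]

Let $\ell$ be the integral linear form on invariant dimension vectors with $\ell(T_s)=1$ for all $s\leq r$. We also view it as an element of $\sM$. Then $\ell(S_i)=1$ for all $i$, except that $\ell(S_{n+1})=-1$ in type $B_n$. Put $\kappa_i=1+\ell(S_i)$. The weight $\kappa=\sum\kappa_i\varpi_i$ is admissible, and it corresponds to the anticanonical weight of $G$. Define
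\begin{equation}\label{eq_phi}
\varphi(\theta)=\ell(\theta)+\sum_i\kappa_i\mu_i(\theta).
\end{equation}

\begin{proposition}\label{prop_minimal}
Every $\theta\in\sN$ has exactly one minimal expression for $(\gamma_1,\dots,\gamma_4)$, and it is integral. For this expression we have $\gamma_1=\varphi(\theta)$, and $c_s=\mu_i(\theta)$ whenever $s>r$ and $T_s=S_i$.
\end{proposition}

\begin{proof}
Let $g\colon X'\to Y'$ be a morphism in $\cD$ whose chain has invariant terms. By \eqref{eq_pure}, the vector $[X']-[Y']$ has an expression in which $\theta_s=[Z_{s-1}(g)]-[Z_s(g)]$ and $c_s$ is the multiplicity of the $s$th step. We have $\sum_{s\leq r}c_s=\ell(\ker g)=\ell(X')-\ell(Y')+\ell(\coker g)$. Hence this expression satisfies
\begin{equation}\label{eq_gammas}
\gamma_1=\ell(X')-\ell(Y')+\sum_i\kappa_i\mu_i(g),\qquad
\gamma_2=\sum_i\mu_i(g),\qquad
\gamma_3=\sum_s\bigl(|Z_s(g)|-|X'|\bigr).
\end{equation}
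In particular $\theta$ has an expression, and its minimal expressions form a nonempty rational polytope.

Choose $d$ clearing the denominators of all vertices of this polytope. Padding gives a pair $(X,Y)$ with $[X]-[Y]=\theta$ and, for each vertex $m$, a morphism $g\colon X^d\to Y^d$ whose chain has the data $(d\theta_s,dc_s)$ of $dm$. We compare $g$ with a generic morphism $f\colon X^d\to Y^d$, using \eqref{eq_gammas}.

We have $\mu_i(f)\leq\mu_i(g)$ and $\kappa_i\geq0$ for all $i$. The minimality of $(\gamma_1,\gamma_2)$ therefore forces $\mu_i(g)=\mu_i(f)$ for all $i$. So $g$ has maximal rank at every vertex, and \eqref{eq_semicont} applies to each $Z_s(g)$. The minimality of $\gamma_3$ now forces $Z_s(g)\cong Z_s(f)$ for all $s$.

By Proposition~\ref{prop_homogeneous}(1), the data $(\theta_s,c_s)$ of $m$ are those of the generic chain of $(X,Y)$. They are thus integral and the same for all vertices $m$. The forms $\gamma_1,\gamma_2,\gamma_3$ depend only on these data. Finally, $\gamma_4$ selects the unique expression of each lattice point $(\theta_s,c_s)$ in the unimodular triangulation of $\Pi_s$, and that expression is integral. The last assertion follows from \eqref{eq_gammas} for a generic morphism $X\to Y$.
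\end{proof}

\begin{definition}\label{def_fan}
Let $\wS$ be the smooth polytopal fan given by Lemma~\ref{lem_fan} and Proposition~\ref{prop_minimal}.
\end{definition}

\begin{example}
Let $Q$ be $1\to2$, with indecomposables $S_2$, $P_1$ and $S_1$. The set $A$ comes from the six morphisms
\[
S_2\to0,\quad P_1\to S_1,\quad S_1\to0,\qquad0\to S_2,\quad S_2\to P_1,\quad0\to S_1.
\]
They give the six facets of the three-dimensional Gelfand--Cetlin polytope. Its conifold point corresponds to the relation
\[
([S_2]-[P_1])+([P_1]-[S_1])=[S_2]+(-[S_1]).
\]
The chain of the zero morphism $S_2\to S_1$ passes through $0$ and not through $P_1$. This selects one of the two small resolutions.
\end{example}

\begin{theorem}\label{thm_main}
Let $G$ be a simply connected complex semisimple group and $\lambda$ a regular dominant integral weight. There is a lattice polytope $\Delta(\lambda)$ such that $(G/B,\cL_\lambda)$ degenerates to $X_{\Delta(\lambda)}$. This variety is Gorenstein Fano, is independent of $\lambda$, and has a projective crepant toric resolution. The resolution is small if all simple factors of $G$ are classical.

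If $G$ is simple and not of type $C$, then $\Delta(\lambda)$ is the polytope of Section~\ref{sec_NZ} and the resolution is $X_{\wS}$.
\end{theorem}

The proof is given in Section~\ref{sec_proof}. It shows that in types $A$, $B$ and $D$ the ray generators of the normal fan are exactly the elements of $A$. Together with Proposition~\ref{prop_support}, this gives the facets.

\begin{corollary}
In types $A$, $B$ and $D$, the facet inequalities of $\Delta(\lambda)$ are
\[
a(X)-a(Y)\geq0\qquad\text{and}\qquad a(X)-a(Y)+\lambda_i\geq0,
\]
for the elementary surjections $X\to Y$ and the elementary injections $X\to Y$ with cokernel $S_i$, respectively.
\end{corollary}

\begin{corollary}\label{cor_CY}
Suppose that $\dim G/B\geq2$, and let $\widehat X\to X_0=X_{\Delta(\lambda)}$ be the resolution of Theorem~\ref{thm_main}. A general anticanonical hypersurface $H_0\subset X_0$ is a flat limit of smooth anticanonical hypersurfaces of $G/B$. Its preimage in $\widehat X$ is a smooth anticanonical hypersurface and a crepant resolution of $H_0$.
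\end{corollary}

\begin{proof}
All fibers of the degeneration are Gorenstein, so its relative dualizing sheaf is invertible. Since $H^1(X_0,-K_{X_0})=0$, the equation of $H_0$ extends to the nearby fibers, and a general extension defines smooth hypersurfaces there. The system $|-K_{\widehat X}|$ is the pullback of the basepoint free system $|-K_{X_0}|$. The second assertion follows from Bertini's theorem and adjunction.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

We need one geometric lemma for type $B$.

\begin{lemma}\label{lem_typeB}
Let $G$ have type $B_n$ and let $\lambda$ be admissible. Then $(G/B,\cL_\lambda)$ degenerates to the variety $\Proj R$ of Theorem~\ref{thm_FN}.
\end{lemma}

\begin{proof}
Let $G'=\Spin_{2n+2}$ act on $\C^{2n+2}$, with isotropic weight vectors $e_{\pm j}$ of weights $\pm\varepsilon_j$. Let $P'\subset G'$ be the minimal parabolic subgroup of the simple root $\alpha_{n+1}$. Then $G'/P'$ parametrizes the isotropic flags $V_1\subset\dots\subset V_{n-1}\subset V_{n+1}$ with $V_{n+1}$ in the family attached to $\varpi_n$. The bundle $\cL_\lambda$ is ample on it.

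A nonzero vector $x\in\C^{2n+2}$ defines a section of the bundle $V_{n-1}^*$. Let $\Omega_x=\{V_{n-1}\subset x^\perp\}$ be its zero scheme. It is pulled back from the isotropic Grassmannian $\mathrm{OG}(n-1,2n+2)$. The section is transverse to zero wherever $x\notin V_{n-1}$, because $x$ then pairs nontrivially with $V_{n-1}^\perp/V_{n-1}$.

Suppose that $x$ is not isotropic. Then $\Omega_x$ is smooth. Replacing $V_{n+1}$ by $V_{n+1}\cap x^\perp$ identifies it with the flag variety of $\Spin(x^\perp)\cong G$. The weights $\varpi_1,\dots,\varpi_n$ of $G'$ restrict to the fundamental weights of $G$.

Now take $x=e_1$. In the Grassmannian, the locus $e_1\notin V_{n-1}\subset e_1^\perp$ is an affine bundle over the irreducible variety $\mathrm{OG}(n-1,2n)$. The locus $e_1\in V_{n-1}$ has codimension $n+2>n-1$. Hence $\Omega_{e_1}$ is an irreducible local complete intersection of codimension $n-1$. It is generically reduced, and therefore reduced.

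The variety $\Omega_{e_1}$ is stable under the Borel subgroup, so it is a Schubert variety. The lowest weight of a torus-fixed point of its image in the Grassmannian is $-\varepsilon_2-\dots-\varepsilon_n$. The longest Weyl group element sending $\varpi_{n-1}$ to this weight is $w_0s_1\cdots s_{n-1}$. By \eqref{eq_w}, this element and $w$ give the same Schubert variety in $G'/P'$. Thus $\Omega_{e_1}$ is the image of $X(w)$, which is $\Proj R$.

The schemes $\Omega_{e_1+te_{-1}}$, $t\in\C$, all have the expected codimension. They therefore form a flat family, which is the required degeneration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By taking products we may assume that $G$ is simple.

\smallskip
\noindent\textbf{Case 1: $G$ is not of type $C$.}
Corollary~\ref{cor_degeneration} gives the degeneration, together with Lemma~\ref{lem_typeB} and transitivity in type $B$.

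By Proposition~\ref{prop_support}, the normal fan of $\Delta(\lambda)$ consists of the common domains of linearity of the convex functions $\mu_i$ with $\lambda_i>0$. So it is the same fan $\Sigma$ for all admissible weights, including $\kappa$. By Proposition~\ref{prop_minimal}, the function $\varphi$ is positive away from the origin. Hence $\ell$ is an interior point of $\Delta(\kappa)$, and the polytopes are full-dimensional. Since $\Delta(\kappa)$ is a lattice polytope, \eqref{eq_phi} shows that $\varphi$ is integral and strictly convex on $\Sigma$.

By Lemma~\ref{lem_fan} and Proposition~\ref{prop_minimal}, every $\mu_i$ is linear on each cone of $\wS$. Thus $\wS$ refines $\Sigma$, and the ray generators of both fans belong to $A$. An elementary morphism is injective or surjective, so it has maximal rank. Hence \eqref{eq_gammas} gives $\varphi(v)=1$ for every $v\in A$. It follows that $X_\Sigma$ is Gorenstein Fano and that $X_{\wS}\to X_\Sigma$ is a projective crepant resolution.

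Now suppose that $G$ has type $A$, $B$ or $D$, and let $v\in A_s$. Write $v$ as a positive combination of ray generators of one cone of $\Sigma$. The function $\varphi$ is linear on this cone and equals $1$ on $A$, so the combination is convex.

The dimension vector map sends $A_s$ to $\underline{\dim}\,T_s$ for $s\leq r$ and to $-\underline{\dim}\,T_s$ for $s>r$. In types $A$ and $D$ these $2r$ points are the vectors $\pm\alpha_i$. In type $B_n$ the point $\alpha_{n+1}$ is replaced by $\alpha_{n-1}+\alpha_n+\alpha_{n+1}$. In each case all $2r$ points are vertices of their convex hull. Hence every term of the combination lies in $A_s$.

By Lemma~\ref{lem_bound}, $A_s$ consists of vertices of a unit cube. So the combination is trivial, and $v$ generates a ray of $\Sigma$. Thus $\wS$ has no new rays, and the resolution is small.

\smallskip
\noindent\textbf{Case 2: $G$ is of type $C_n$.}
This case is standard. Let $\Delta(\lambda)$ be the symplectic Gelfand--Cetlin polytope. It is unimodularly equivalent to a string polytope \cite[Corollary~7]{Li}, so $G/B$ degenerates to its toric variety \cite{Cal}. Its points are interlacing arrays of nonnegative numbers with top row $\lambda$.

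Cutting an array at the levels of its top entries shows that $\Delta(\lambda)=\sum_i\lambda_i\Delta(\varpi_i)$. So the normal fan does not depend on the regular weight $\lambda$. Each defining inequality compares an entry with another entry or with a constant. The facet normals therefore form a totally unimodular matrix. Hence $\Delta(\lambda)$ is a lattice polytope, and any regular triangulation of its normal fan without new rays is smooth.

Finally, take the top row $(2n,2n-2,\dots,2)$. The array with further rows $(2n-1,\dots,3,1)$, $(2n-2,\dots,4,2)$, $\dots$, $(2)$, $(1)$ has slack $1$ in every inequality. Thus this polytope is reflexive up to translation, and the toric variety is Gorenstein Fano.
\end{proof}

\appendix

\section{Lecture hall complexes with entries at most three}\label{app_LH}

\begin{proposition}\label{prop_refine}
Let $\mathcal T$ be a regular triangulation of a lattice polytope in $\sN_\R$, with totally ordered vertices. Suppose that every simplex is a lecture hall simplex for this order, with entries at most $3$. Then $\mathcal T$ has a regular unimodular refinement.
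\end{proposition}

\begin{proof}
We use only stellar subdivisions at lattice points in the interior of edges. Such a subdivision preserves regularity and destroys no other edge. It splits each simplex containing the edge into two, by replacing either endpoint with the new point.

Write $z\equiv z'$ if $z-z'\in2\sN$. Call a simplex $\Phi$ \emph{dyadic} if $\Lambda(\Phi)$ is generated by the vertices and the vectors $(z-z')/2$ for the pairs of vertices with $z\equiv z'$. We have the following fact.

\smallskip
\noindent$(\ast)$ \emph{Let $\Phi$ be dyadic, and let $z\equiv z'$ be distinct vertices. The simplex obtained by replacing $z$ with $y=(z+z')/2$ is dyadic, and every vertex of $\Phi$ is congruent to one of its vertices.}
\smallskip

\noindent Indeed, $z=2y-z'$, and $(z-z'')/2=y-z'+(z'-z'')/2$ for any vertex $z''\equiv z$.

Suppose that all maximal simplices are dyadic. We bisect edges with congruent endpoints as long as there are any. This stops, since there are finitely many lattice points. By $(\ast)$ the final maximal simplices are dyadic and have no congruent vertices, so they are unimodular. It therefore suffices to make all maximal simplices dyadic.

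Consider the edges $\{z<z'\}$ of $\mathcal T$ with $z-z'\in3\sN$. We subdivide in two rounds.
\begin{enumerate}
\item Subdivide at all points $(z+2z')/3$, in lexicographic order of the pairs $(z,z')$.
\item Subdivide at all points $(2z+z')/3$, in weakly decreasing order of $z'$.
\end{enumerate}
Each point of the second round is the midpoint of the congruent vertices $z$ and $(z+2z')/3$.

In a simplex of $\mathcal T$, a \emph{run} is a maximal string of consecutive vertices joined by entries $3$. A run may be a single vertex. By Definition~\ref{def_LH}, two vertices differ by an element of $3\sN$ exactly when they lie in the same run. So the simplex is subdivided as the join of its subdivided runs.

Let $\Phi$ be a run with vertices $z_0<\dots<z_k$. Its lattice is generated by its vertices and the thirds of their differences, and the same is true for each of its faces.

\smallskip
\noindent\emph{Claim. After the first round, every maximal simplex in $\Phi$ is dyadic and has a vertex congruent to $z_0$. It contains exactly one of the points $z_i$, and if $i<k$ it also contains $(z_i+2z_k)/3$.}
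\smallskip

We use induction on $k$, the case $k=0$ being trivial. The first subdivision in $\Phi$ is at $y=(z_0+2z_1)/3$, and $y\equiv z_0$. It produces the joins of $y$ with the two faces
\[
\Phi'=\{z_1,\dots,z_k\}\qquad\text{and}\qquad\Phi'=\{z_0,z_2,\dots,z_k\}.
\]
The rest of the round subdivides these faces by the same rule. In both cases $\Lambda(\Phi)=\Lambda(\Phi')+\Z\delta$ with $\delta=(z_0-z_1)/3$.

In the first case $\delta=y-z_1$, so $\Lambda(\Phi)=\Lambda(\Phi')+\Z y$. In the second case $\delta=(z_0-y)/2$. By induction, each maximal simplex in $\Phi'$ then has a vertex $z\equiv z_0$, and $\Lambda(\Phi)=\Lambda(\Phi')+\Z(z-y)/2$. So the joins with $y$ are dyadic in both cases. The last assertion of the claim is clear for $k=1$ and is inherited from $\Phi'$ for $k\geq2$. This proves the claim.

Now consider the second round on one of these simplices. If the simplex does not contain $z_k$, then the first subdivision affecting it is at $(2z_i+z_k)/3$. This point is congruent to $z_k$ and is a vertex of both halves. By $(\ast)$, after the second round every maximal simplex in $\Phi$ is dyadic and has vertices congruent to $z_0$ and to $z_k$.

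Finally, the lattice of a simplex of $\mathcal T$ is generated by the lattices of its runs and the vectors $(z-z')/2$ for the entries equal to $2$. Here $z$ is the last vertex of one run and $z'$ is the first vertex of the next. Modulo the lattices of the runs, we may replace $z$ and $z'$ by congruent vertices of any given maximal simplices in these two runs. Hence all the joins are dyadic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D. Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. \textbf{356} (2013), 1183--1202.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{BCKV} V. V. Batyrev, I. Ciocan-Fontanine, B. Kim and D. van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. \textbf{184} (2000), 1--39.

\bibitem{Be} R. B\'edard, \emph{On commutation classes of reduced words in Weyl groups}, European J. Combin. \textbf{20} (1999), 483--505.

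\bibitem{BS} P. Br\"and\'en and L. Solus, \emph{Some algebraic properties of lecture hall polytopes}, arXiv:1911.12459.

\bibitem{CJP} J. B. Caicedo, M. Juhnke and G. Poullot, \emph{Ehrhart non-positivity and unimodular triangulations for classes of $s$-lecture hall simplices}, arXiv:2508.18890.

\bibitem{Cal} P. Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups \textbf{7} (2002), 51--60.

\bibitem{CKLP} Y. Cho, Y. Kim, E. Lee and K.-D. Park, \emph{Small toric resolutions of toric varieties of string polytopes with small indices}, arXiv:1912.00658.

\bibitem{CLS} D. A. Cox, J. B. Little and H. K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem{Fei} J. Fei, \emph{Tropical $F$-polynomials and general presentations}, arXiv:1911.10513.

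\bibitem{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004).

\bibitem{Fu} N. Fujita, \emph{Polyhedral realizations of crystal bases and convex-geometric Demazure operators}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem{FN} N. Fujita and S. Naito, \emph{Newton--Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases}, Math. Z. \textbf{285} (2017), 325--352.

\bibitem{FO} N. Fujita and H. Oya, \emph{A comparison of Newton--Okounkov polytopes of Schubert varieties}, J. London Math. Soc. \textbf{96} (2017), 201--227.

\bibitem{HOT} T. Hibi, M. Olsen and A. Tsuchiya, \emph{Gorenstein properties and integer decomposition properties of lecture hall polytopes}, arXiv:1608.03934.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763.

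\bibitem{Ka} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996), 177--186.

\bibitem{KR} K. Kerkmann and M. Reineke, \emph{Embeddings of representations of quivers}, preprint, 2014.

\bibitem{Li} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.

\bibitem{Nkj} H. Nakajima, \emph{$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$}, Contemp. Math. \textbf{325} (2003), 141--160.

\bibitem{Na99} T. Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra \textbf{219} (1999), 571--597.

\bibitem{Na02} T. Nakashima, \emph{Polytopes for crystallized Demazure modules and extremal vectors}, Comm. Algebra \textbf{30} (2002), 1349--1367.

\bibitem{NZ} T. Nakashima and A. Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997), 253--278.

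\bibitem{NNU10} T. Nishinou, Y. Nohara and K. Ueda, \emph{Toric degenerations of Gelfand--Cetlin systems and potential functions}, Adv. Math. \textbf{224} (2010), 648--706.

\bibitem{NNU12} T. Nishinou, Y. Nohara and K. Ueda, \emph{Potential functions via toric degenerations}, Proc. Japan Acad. Ser. A \textbf{88} (2012), 31--33.

\bibitem{Ok} A. Okounkov, \emph{Multiplicities and Newton polytopes}, Kirillov's seminar on representation theory, Amer. Math. Soc. Transl. Ser. 2, vol. 181, 1998, 231--244.

\bibitem{Re} M. Reineke, \emph{On the coloured graph structure of Lusztig's canonical basis}, Math. Ann. \textbf{307} (1997), 705--723.

\bibitem{St19} C. Steinert, \emph{Reflexivity of Newton--Okounkov bodies of partial flag varieties}, arXiv:1902.07105.

\bibitem{St20} C. Steinert, \emph{A diagrammatic approach to string polytopes}, arXiv:2011.12003.

\bibitem{Ze} S. Zelikson, \emph{On crystal operators in Lusztig's parametrizations and string cone defining inequalities}, arXiv:1203.3700.

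\end{thebibliography}

\end{document}
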